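\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\tA}{\tilde{\mathrm{A}}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Web}{\mathrm{Web}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Tilt}{\mathrm{Tilt}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\mg}{\mathsf{m}}
\newcommand{\spl}{\mathsf{s}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q}}

\title{\Large Triangle presentations and tilting modules for $\SL_{n}$\\ in every rank and characteristic}
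\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jones showed that a triangle presentation of type $\tA_{n-1}$ and order $q$ gives a fiber functor on tilting modules for $\SL_n$ in characteristic $p$, provided that $n$ is odd, $p\ge n-1$ and $q\equiv 1$ mod $p$. His functor is graded by the group $\Gamma$ of the presentation. We determine exactly when such graded functors exist, and we classify them. The bound on $p$ is unnecessary, the congruence is necessary, and the parity condition is replaced by the vanishing of a class in $H^3(\Gamma,\kk^\times)$. For even $n$ this class never vanishes if $q$ is even, but it vanishes for a Cartwright--Steger presentation of each odd order. We thus obtain infinitely many fiber functors on $\Rep(\SL_n)$ from buildings, for every $n\ge3$ and every prime $p$.
\end{abstract}

\section{Introduction}

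This paper determines the exact range in which \textit{triangle presentations} produce graded fiber functors on representations of $\SL_n$. A triangle presentation $\cT$ of type $\tA_{n-1}$, $n\geq 3$, is a set of triples of subspaces in a finite projective geometry of some order $q$. It defines a group $\Gamma$, generated by the subspaces, whose Cayley graph is the $1$-skeleton of an affine building \cite{CMSZ,Car}. Over a field $\kk$, the subspaces of dimension $a$ span a $\Gamma$-graded vector space $V_a$ of dimension $\qbin{n}{a}$. One would like $V_a$ to play the role of $\bigwedge^aV$, where $V$ is the defining representation of $\SL_n$.

Jones \cite{Jon} achieved this under three hypotheses. He introduced two diagrammatic categories $\Web(\SL_n^{\pm})$, which coincide for odd $n$ and differ by a sign for even $n$. Over an algebraically closed field, $\Web(\SL_n^+)$ presents the category $\Tilt(\SL_n)$ of tilting modules. His main theorem gives a monoidal functor $\Web(\SL_n^-)\to\Vect(\Gamma)$, $a\mapsto V_a$, when $\kk$ has characteristic $p\ge n-1$ and $q\equiv1$ mod $p$. If $n$ is odd, forgetting the grading gives a fiber functor on $\Tilt(\SL_n)$. Coulembier, Etingof, Ostrik and Pauwels \cite[Example 7.3.4]{CEOP} extended these functors to all of $\Rep(\SL_n)$. McGovern \cite{McG} generalized the construction to module categories on arbitrary locally finite $\tA_{n-1}$ buildings, under the same three hypotheses.

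We settle the status of each hypothesis. A \textit{tensor functor} will mean an exact linear monoidal functor, with no compatibility with braidings required. Let $\tau:\Gamma\to\ZZ/n\ZZ$ be the homomorphism sending a subspace to its dimension. Representing its values by $0,\dots,n-1$, define a $3$-cocycle on $\Gamma$ with values in $\kk^\times$ by
\begin{equation}\label{omega}
\omega(g_1,g_2,g_3)=(-1)^{(n-1)\,\tau(g_1)\,\lfloor(\tau(g_2)+\tau(g_3))/n\rfloor}.
\end{equation}
Our results can be summarized as follows.

\medskip
\noindent(\textbf{Theorem} \ref{main}) A monoidal functor $\Web(\SL_n^-)\to\Vect(\Gamma)$ with $a\mapsto V_a$ exists if and only if $q=1$ in $\kk$. For algebraically closed $\kk$, a tensor functor $\Rep(\SL_n)\to\Vect(\Gamma)$ with $V\mapsto V_1$ exists if and only if $q=1$ in $\kk$ and $\omega$ is a coboundary. The isomorphism classes of such tensor functors then form a torsor over $H^2(\Gamma,\kk^\times)$.

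\medskip
\noindent(\textbf{Theorem} \ref{range}) Let $\kk$ be algebraically closed of characteristic $p>0$, let $n\ge3$, and let $q$ be a prime power. Some triangle presentation of type $\tA_{n-1}$ and order $q$ admits such a tensor functor if and only if $q\equiv1$ mod $p$ and $n,q$ are not both even.

\medskip

For even $n$ and odd $p$, Jones's maps do not satisfy the $\SL_n^+$ relations, so new structure constants are needed. We realize the presentations of Cartwright and Steger \cite{CS} by factorizations of $t-t^{q^n}$ into additive polynomials. Determinants of the kernels of these polynomials give a $2$-cocycle, and a computation with Moore determinants shows that for odd $q$ it supplies exactly the missing sign. When $n$ and $q$ are both even, a parity count produces a torsion element of $\Gamma$ which rules out every choice of constants. Our nonexistence statements concern $\Gamma$-graded functors. We do not decide whether, for even $n$ and $q$, some unrelated fiber functor has the dimensions $\qbin na$.

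The bound $p\ge n-1$ enters \cite{Jon} because the general square switch relation is deduced from a special case by division. We prove the general relation directly, by decomposing the paths of length two in the building into projective geometries. This is a finite field counterpart of the evaluation of webs by Euler characteristics in \cite{FKK}. We work in a central extension of $\Gamma$ whose order structure is known from \cite{Hir,HH}, and we prove the properties of it that we use. The determinant cocycle is modeled on the determinant line extension of a loop group \cite{ADK}. The passage from $\Tilt(\SL_n)$ to $\Rep(\SL_n)$ follows \cite{CEOP}.

Section \ref{prelims} contains the facts about buildings that we need, and the Cartwright--Steger example. Section \ref{categories} recalls the web categories and sets up the relevant cocycles. In Section \ref{functor} we construct and classify the functors, treat even $n$, and compute the resulting solutions of the Yang--Baxter equation.

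\section{Preliminaries on projective geometries, buildings and triangle presentations}\label{prelims}

\subsection{Finite projective geometry}

Fix a finite projective geometry of algebraic dimension $n\ge3$ and order $q\ge2$. Dimensions are always algebraic, so points have dimension $1$, and a line has $q+1$ points. Let $\Pi_a$ be the set of subspaces of dimension $a$, and put
$$\Pi=\Pi_1\sqcup\dots\sqcup\Pi_{n-1},\qquad S=\Pi_0\sqcup\Pi\sqcup\Pi_n.$$
Two subspaces are \textit{incident} if one contains the other. Under inclusion $S$ is a lattice, and
$$\dim(u\vee v)+\dim(u\wedge v)=\dim u+\dim v.$$
An interval $[u,v]$ of rank $r=\dim v-\dim u$ is the subspace lattice of a projective geometry of dimension $r$, and it has $\qbin rj$ elements of dimension $\dim u+j$. The Gaussian coefficient $\qbin rj$, $0\le j\le r$, is an integer polynomial in $q$ with constant term $1$ and with value $\binom rj$ at $q=1$. We write $[r]=1+q+\dots+q^{r-1}$.

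\subsection{Buildings}

We refer to \cite{AB} for buildings. The following definition is due to Cartwright \cite{Car}.

\begin{defn}\label{tri}
Let $\sigma$ be an involution of $\Pi$ with $\sigma(\Pi_a)=\Pi_{n-a}$. A subset $\cT\subseteq\Pi^3$ is a \textit{triangle presentation of type} $\tA_{n-1}$ if the following hold.
\begin{enumerate}
\item A pair $(u,v)$ extends to a triple $(u,v,w)\in\cT$ exactly when $\sigma(u)$ and $v$ are distinct and incident, and then $w$ is unique.
\item $\cT$ is stable under cyclic permutations and under $(u,v,w)\mapsto(\sigma w,\sigma v,\sigma u)$.
\item The dimensions in each triple add up to a multiple of $n$.
\item Whenever $(u_1,v_1,w),(u_2,v_2,\sigma w)\in\cT$ with $\dim u_i+\dim v_i<n$, there is a unique $w'$ with $(v_2,u_1,w'),(v_1,u_2,\sigma w')\in\cT$.
\end{enumerate}
\end{defn}

Let $\Gamma$ be the group generated by $\Pi$ subject to $u\sigma(u)=1$, and to $uvw=1$ for $(u,v,w)\in\cT$.

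\begin{thm}[{\cite[Section 2, Theorem 2.5]{Car}}]
The set $\Pi$ embeds in $\Gamma$, and the Cayley graph of $(\Gamma,\Pi)$ is the $1$-skeleton of a building $\Delta$ of type $\tA_{n-1}$ with type function $\tau$. The link of the vertex $1$ is the flag complex of $\Pi$. In particular, $u,v,w\in\Pi$ satisfy $uvw=1$ only if $(u,v,w)\in\cT$.
\end{thm}

It is convenient to lift types to the integers. Set
$$\tG=\{(\gamma,j)\in\Gamma\times\ZZ:\ j\equiv\tau(\gamma)\bmod n\},\qquad\deg(\gamma,j)=j,\qquad z=(1,n).$$
Then $z$ is central and $\tG/\langle z\rangle=\Gamma$. We embed $S$ in $\tG$ by sending $u\in\Pi$ to $(u,\dim u)$, the zero subspace to $1$, and the whole space to $z$. From now on, products of subspaces are taken in $\tG$. Thus $\sigma(u)=u^{-1}z$, and this formula extends $\sigma$ to $S$.

For $x,y\in\tG$ write $x\to y$ if $x^{-1}y\in S$, and call $\deg y-\deg x$ the \textit{degree} of this step. Equivalently, $x\to y$ means that the images of $x,y$ in $\Delta$ are equal or adjacent and $0\le\deg y-\deg x\le n$. Hence
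\begin{equation}\label{basic}
u\to v\iff u\subseteq v\quad(u,v\in S),\qquad\qquad x\to y\iff y\to xz.
\end{equation}
The relation $\to$ is not transitive. However, by \eqref{basic} it makes each of the sets
$$S^+(x)=\{y:x\to y\}=xS,\qquad S^-(x)=\{y:y\to x\}=xz^{-1}S$$
a lattice isomorphic to $S$. A \textit{path} is a sequence $x_0\to x_1\to\dots\to x_r$, and its \textit{type} is the sequence of degrees of its steps. A \textit{triangle} is a path $(x,y,w)$ with $x\to w$.

Let $I(x,w)=\{y:x\to y\to w\}$, ordered as a subset of $S^+(x)$. We call the connected components of this poset \textit{blocks}.

\begin{lem}\label{blocks}
Each block of $I(x,w)$ is an interval $[\ell,h]$ of $S^+(x)$, and
$$\deg\ell+\deg h=\deg x+\deg w.$$
\end{lem}

\begin{proof}
By \eqref{basic}, an element $y$ lies in $I(x,w)$ if and only if $x\to y$ and $wz^{-1}\to y$, and also if and only if $y\to xz$ and $y\to w$. For such $y$ define
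$$\ell(y)=x\vee wz^{-1}\ \text{ in } S^-(y),\qquad h(y)=xz\wedge w\ \text{ in } S^+(y).$$
Then $\ell(y)$ is the least element of $I(x,w)$ below $y$, and $h(y)$ is the greatest one above $y$. Since $h(y)z^{-1}=x\wedge wz^{-1}$ in $S^-(y)$, the dimension formula gives $\deg\ell(y)+\deg h(y)=\deg x+\deg w$.

Suppose $y'\le y$ in $I(x,w)$. Then $\ell(y')\le y$, so $\ell(y)\le\ell(y')\le y'$, and therefore $\ell(y)=\ell(y')$. Likewise $h(y)=h(y')$. So $\ell$ and $h$ are constant on a block, and the block lies in $[\ell,h]$. Conversely, let $y'\in[\ell,h]$. Then $y',h,w$ all lie in $S^+(\ell)$ and $y'\to h\to w$. Thus $y'\to w$, and $y'$ belongs to the block.
\end{proof}

The next lemma contains the two global properties of $\Delta$ that we need. Let $K$ be the simplicial complex on $\tG$ whose simplices are the sets $\{x_0,\dots,x_r\}$ with $x_i\to x_j$ for all $i<j$.

\begin{lem}\label{global}
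\begin{enumerate}
\item If $g$ and $g^{-1}z$ are both products of elements of $S$, then $g\in S$.
\item The complex $K$ is contractible.
\end{enumerate}
\end{lem}

\begin{proof}
(1) There is a path from $1$ to $z$ through $g$. Choose an apartment containing the images of $1$ and $g$, and a type-preserving retraction $\rho$ of $\Delta$ onto it. The map $(\gamma,j)\mapsto(\rho(\gamma),j)$ preserves $\to$ and fixes $1,g,z$, so we may assume the path lies over the apartment. The vertices of the apartment form a copy of $\ZZ^n/\ZZ(1,\dots,1)$. Their preimage in $\tG$ can be identified with $\ZZ^n$ so that $1$ is the origin, $z=(1,\dots,1)$, and $x\to y$ means $y-x\in\{0,1\}^n$. Coordinates do not decrease along a path, so $g\in\{0,1\}^n$. That is, $1\to g$.

(2) Since $\Delta$ is a flag complex, the projection $K\to\Delta$ is simplicial. List the vertices lying over a closed simplex with $r$ vertices as $(v_i)_{i\in\ZZ}$, in order of degree. Then $v_{i+r}=v_iz$, and the preimage of the simplex is the union of the simplices $\{v_i,\dots,v_{i+r}\}$. It is built from one of these by repeatedly attaching a simplex along a nonempty face, so it is contractible. A simplicial map for which all preimages of closed simplices are contractible is a homotopy equivalence \cite[Theorem A]{Qui}. Finally, affine buildings are contractible.
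\end{proof}

\begin{ex}\label{CSex}\textbf{Cartwright--Steger presentations}.
We give a version of the construction in \cite{CS} and check the axioms directly. See \cite[Chapter 1]{Goss} for additive polynomials.

Let $q$ be a prime power and $L=\FF_{q^n}$, and let $S$ be the lattice of $\FF_q$-subspaces of $L$. The polynomials $\sum c_it^{q^i}$ with $c_i\in L$ form a ring under composition, with no zero divisors. We write its elements as $\sum c_i\phi^i$, where $\phi=t^q$. For $U\in S$ this ring contains
$$f_U=t\prod_{0\ne u\in U}(1-t/u)=1+\dots+c_U\phi^{\dim U}.$$
The element $f_L=1-\phi^n$ is central, so $gf=f_L$ implies $fg=f_L$. If $gf=f_L$ and the coefficient of $\phi^0$ in $f$ is $1$, then $f$ is separable with roots in $L$, so $f=f_U$ for a unique $U$. Comparing roots and degrees gives
\begin{equation}\label{compose}
f_Yf_U=f_W\iff U\subseteq W\ \text{ and }\ Y=f_U(W).
\end{equation}
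Put $\sigma(U)=f_U(L)$. Then $f_{\sigma U}f_U=f_L=f_Uf_{\sigma U}$, so $\sigma$ is an involution. Define $\cT=\cT'\cup\cT''$ by
$$\cT'=\{(U,Y,W)\in\Pi^3: f_Wf_Yf_U=f_L\},\qquad\cT''=\{(\sigma W,\sigma Y,\sigma U):(U,Y,W)\in\cT'\}.$$
Conditions 2 and 3 of Definition \ref{tri} are immediate. Membership in $\cT'$ means $f_Wf_Y=f_{\sigma U}$. So $(U,Y)$ extends to a triple of $\cT'$ exactly when $Y\subsetneq\sigma U$, and to a triple of $\cT''$ exactly when $\sigma U\subsetneq Y$, uniquely in each case. This is condition 1. In condition 4 both triples $(U_1,Y_1,W)$ and $(U_2,Y_2,\sigma W)$ lie in $\cT'$, so
$$f_L=f_{Y_2}f_{U_2}f_{Y_1}f_{U_1}=(f_{U_2}f_{Y_1})(f_{U_1}f_{Y_2}).$$
The required $W'$ is given by $f_{W'}=f_{U_2}f_{Y_1}$. Thus $\cT$ is a triangle presentation. For $U,Y,W\in S$, the equation $UY=W$ holds in $\tG$ exactly when the equivalent conditions in \eqref{compose} hold.
\end{ex}

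\section{Categories and diagrammatics}\label{categories}

All categories and functors are linear over a field $\kk$.

\subsection{Polynomial $\GL_n$ webs}

The strict monoidal category $\mathrm{PolyWeb}(\GL_n)$ of \cite{CKM,BEEO} has generating objects $1,\dots,n$. The label $0$ denotes the unit object, and a diagram with a label outside $\{0,\dots,n\}$ is zero. The generating morphisms are the trivalent vertices
$$\mg_{a,b}:a\otimes b\to a+b\quad(\text{merge}),\qquad\spl_{a,b}:a+b\to a\otimes b\quad(\text{split}),$$
which are identities if $a$ or $b$ is $0$. The ladders with one rung and source $a\otimes b$ are
$$E^{(c)}=(\mg_{a,c}\otimes1_{b-c})(1_a\otimes\spl_{c,b-c}),\qquad F^{(d)}=(1_{a-d}\otimes\mg_{d,b})(\spl_{a-d,d}\otimes1_b),$$
and we put $E=E^{(1)}$, $F=F^{(1)}$. The relations are associativity, coassociativity and the bigon relation,
\begin{gather}
\mg_{a+b,c}(\mg_{a,b}\otimes1)=\mg_{a,b+c}(1\otimes\mg_{b,c}),\qquad(\spl_{a,b}\otimes1)\spl_{a+b,c}=(1\otimes\spl_{b,c})\spl_{a,b+c},\label{assoc}\\
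\mg_{a,b}\,\spl_{a,b}=\tbinom{a+b}{a}1_{a+b},\label{bigon}
\end{gather}
together with the square switch relations on $a\otimes b$,
\begin{align}
E^{(c)}F^{(d)}&=\sum_{t=0}^{\min(c,d)}\binom{a-b+c-d}{t}F^{(d-t)}E^{(c-t)},\label{sq1}\\
F^{(d)}E^{(c)}&=\sum_{t=0}^{\min(c,d)}\binom{b-a+d-c}{t}E^{(c-t)}F^{(d-t)}.\label{sq2}
\end{align}
Here $\binom rt=r(r-1)\cdots(r-t+1)/t!$ for any integer $r$, and $\binom rt=0$ for $t<0$. By \cite[Appendix A]{BEEO} this is equivalent to the presentation with crossings used in \cite{Jon}. The crossing $a\otimes b\to b\otimes a$, which is a symmetric braiding, is
\begin{equation}\label{cross}
\sum_{t=0}^{\min(a,b)}(-1)^tE^{(b-t)}F^{(a-t)}.
\end{equation}

\subsection{$\SL_n$ quotients}

Put $\epsilon_-=1$ and $\epsilon_+=(-1)^{n-1}$. The category $\Web(\SL_n^\pm)$ of \cite[Section 3.2]{Jon} is obtained by adjoining an isomorphism $\iota:n\to0$ and imposing, for each $a$, the relations
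\begin{equation}\label{zigzag}
(\iota\otimes1_a)E^{(n-a)}(1_a\otimes\iota^{-1})=\epsilon_\pm^a\,1_a=(1_a\otimes\iota)F^{(n-a)}(\iota^{-1}\otimes1_a).
\end{equation}
We use three results from representation theory.

\begin{thm}\label{known}
Let $\kk$ be algebraically closed. In (2) and (3), assume it has positive characteristic.
\begin{enumerate}
\item \cite[Remark 4.15]{BEEO}, \cite[Remark 3.4]{Jon}. The assignment $a\mapsto\bigwedge^aV$ extends to a monoidal equivalence from the additive idempotent completion of $\Web(\SL_n^+)$ to $\Tilt(\SL_n)$.
\item \cite[Proposition 7.3.1]{CEOP}. For a tensor category $\mathcal C$, restriction is an equivalence from tensor functors $\Rep(\SL_n)\to\mathcal C$ to faithful monoidal functors $\Tilt(\SL_n)\to\mathcal C$.
\item \cite{Hab}. If $v$ is a nonzero invariant vector in $X\in\Rep(\SL_n)$, there are a Steinberg module $\mathrm{St}_r$ and a morphism $X\to\mathrm{St}_r\otimes\mathrm{St}_r^*$ sending $v$ to the identity of $\mathrm{St}_r$.
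\end{enumerate}
\end{thm}

Statement (3) is the main step in Haboush's proof of geometric reductivity. The next lemma uses the positivity argument of \cite[Example 7.3.4]{CEOP}. We include a proof, since we need it for all $n$ and $p$.

\begin{lem}\label{faithful}
Let $\kk$ be algebraically closed of positive characteristic. A monoidal functor $\Phi:\Tilt(\SL_n)\to\Vect$ with $\dim\Phi(\bigwedge^aV)=\qbin na$ for all $a$ is faithful.
\end{lem}

\begin{proof}
The polynomials $H_r(t)=\sum_a\qbin ra t^a$ satisfy the Rogers--Szeg\H{o} recurrence
$$H_{r+1}=(1+t)H_r+(q^r-1)tH_{r-1}.$$
So $s^{-n}H_n(s^2)=\det(s+s^{-1}-A)$, where $A$ is the real skew-symmetric tridiagonal matrix with superdiagonal entries $\sqrt{q^r-1}$, $1\le r<n$. If $t=s^2$ is a root of $H_n$, then $s+s^{-1}$ is purely imaginary. Hence $t+t^{-1}\le-2$, and $t$ is a negative real number. Therefore $H_n(t)=\prod_i(1+\zeta_it)$ with $\zeta_i>0$ and $\prod_i\zeta_i=1$.

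The split Grothendieck ring of $\Tilt(\SL_n)$ is the character ring \cite[II.E]{Jan}, which is generated by the exterior powers. So $\dim\Phi(T)$ is the character of $T$ evaluated at $(\zeta_1,\dots,\zeta_n)$, and this is positive for $T\ne0$.

If $\Phi$ kills a nonzero morphism, then by rigidity it kills a nonzero morphism $\kk\to X$. By Theorem \ref{known}(3) it then kills the coevaluation of the tilting module $\mathrm{St}_r$. This forces $\Phi(\mathrm{St}_r)=0$, a contradiction.
\end{proof}

\subsection{$\Vect(\Gamma)$ and weights}

Let $\Vect(\Gamma)$ be the tensor category of finite dimensional $\Gamma$-graded vector spaces. Let $V_a$ be the object with basis $\Pi_a$, each basis vector being graded by its image in $\Gamma$. It is multiplicity free, and $V_0$ and $V_n$ are the unit object. We identify a basis vector $u_1\otimes\dots\otimes u_r$ of $V_{a_1}\otimes\dots\otimes V_{a_r}$ with the path $(x_0,\dots,x_r)$ given by $x_{i-1}^{-1}x_i=u_i$, taken up to left translation.

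\begin{defn}
A \textit{weight} assigns $\mu(u,v)\in\kk^\times$ to each pair $u,v\in S$ with $uv\in S$, so that $\mu(1,u)=\mu(u,1)=1$ and
\begin{equation}\label{cocycle}
\mu(u,v)\,\mu(uv,w)=\mu(v,w)\,\mu(u,vw)
\end{equation}
whenever both sides are defined. Two weights are \textit{equivalent} if their ratio is $\beta(u)\beta(v)/\beta(uv)$ for some $\beta:S\to\kk^\times$. We set
$$\theta_\mu(u)=\mu(u,\sigma u)/\mu(\sigma u,u).$$
\end{defn}

\begin{lem}\label{weights}
\begin{enumerate}
\item Every weight extends to a normalized $2$-cocycle on $\tG$. This identifies equivalence classes of weights with $H^2(\tG,\kk^\times)$.
\item There is a weight with $\theta_\mu(u)=\epsilon_+^{\dim u}$ for all $u$ if and only if $\omega$ is a coboundary. If $\kk$ is algebraically closed, the classes of such weights then form a torsor over $H^2(\Gamma,\kk^\times)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The group $\tG$ preserves the order of the vertices in a simplex of $K$, so it acts freely on simplices. By Lemma \ref{global}, the simplicial chain complex of $K$ is a free resolution of $\ZZ$. It is a subcomplex of the normalized bar resolution, spanned by part of the standard basis. Restriction from normalized group cochains to invariant cochains on $K$ is therefore surjective and induces an isomorphism in cohomology. It follows that it is surjective on cocycles. Weights are precisely the invariant $2$-cocycles on $K$, and equivalent weights are the cohomologous ones.

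(2) Let $\psi$ be a cocycle extending $\mu$. The cocycle identity at $(u,\sigma u,u)$ gives
\begin{equation}\label{comm}
\theta_\mu(u)=\psi(u,z)/\psi(z,u).
\end{equation}
This is the commutator of lifts of $u$ and $z$ in the central extension of $\tG$ defined by $\psi$, so it extends to a character of $\Gamma$. The extension $\ZZ\to\tG\to\Gamma$ has cocycle $e(g_1,g_2)=\lfloor(\tau(g_1)+\tau(g_2))/n\rfloor$. Its Hochschild--Serre spectral sequence \cite{HS} has two rows and yields the exact Gysin sequence
$$\kk^\times\xrightarrow{\ \cup e\ }H^2(\Gamma,\kk^\times)\longrightarrow H^2(\tG,\kk^\times)\xrightarrow{\ \theta\ }\mathrm{Hom}(\Gamma,\kk^\times)\xrightarrow{\ \cup e\ }H^3(\Gamma,\kk^\times),$$
where $\theta$ is the commutator with $z$. The last map sends the character $\epsilon_+^\tau$ to the class of \eqref{omega}, which proves the first claim. Since $ne$ is a coboundary, the first map is trivial when every element of $\kk^\times$ is an $n$th power. This proves the second claim.
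\end{proof}

\section{The functors}\label{functor}

Given a weight $\mu$, we assign $V_a$ to the object $a$, the identity of the unit object to $\iota$, and the following maps to the trivalent vertices:
\begin{equation}\label{maps}
\mg_{a,b}(u\otimes v)=\begin{cases}\mu(u,v)\,uv& uv\in S\\0&uv\notin S,\end{cases}\qquad\quad
\spl_{a,b}(w)=\sum_{\substack{u\in\Pi_a,\ v\in\Pi_b\\ uv=w}}\mu(u,v)^{-1}\,u\otimes v.
\end{equation}
For $\mu=1$ these are the maps of \cite{Jon}.

\begin{lem}\label{relations}
Suppose $q=1$ in $\kk$. For every weight $\mu$, the maps \eqref{maps} satisfy \eqref{assoc}--\eqref{sq2}. They define a monoidal functor $\Phi_\mu:\Web(\SL_n^\pm)\to\Vect(\Gamma)$ if and only if $\theta_\mu(u)=\epsilon_\pm^{\dim u}$ for all $u\in S$.
\end{lem}

\begin{proof}
First let $\mu=1$. A merge deletes the middle vertex of a triangle and kills other paths. A split is the transpose of a merge.

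\medskip
\textbf{Associativity and bigons}. Both composites of merges kill a path $(x,v,y,w)$ unless $x\to w$. If $x\to w$, one composite gives $(x,w)$ when $x\to y$, the other gives $(x,w)$ when $v\to w$, and otherwise they give zero. These two conditions are equivalent, by transitivity in $S^+(x)$ and in $S^-(w)$. Coassociativity follows by transposition. The bigon acts by $\qbin{a+b}{a}$, which equals $\binom{a+b}a$ in $\kk$.

\medskip
\textbf{Square switch}. Ladders preserve the endpoints of a path $(x,y,w)$ of type $(a,b)$, so we record only $y$. Let $[\ell,h]$ be its block. By definition, $F^{(d)}y$ is the sum of the elements of $I(x,w)$ below $y$ of degree $\deg y-d$, and $E^{(c)}y$ is the sum of those above $y$ of degree $\deg y+c$. All of these lie in $[\ell,h]$. These descriptions remain correct when a label leaves $\{0,\dots,n\}$, as the sums are then empty. Put $i=\deg y-\deg\ell$ and $j=\deg h-\deg y$. Lemma \ref{blocks} gives $i-j=a-b$.

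Let $y'\in[\ell,h]$ have degree $\deg y+c-d$, and put $r=\deg y-\deg(y\wedge y')\ge0$. Then $\deg(y\vee y')-\deg y=r+c-d\ge0$. The coefficient of $y'$ in $E^{(c)}F^{(d)}y$ counts the elements of corank $d-r$ in $[\ell,y\wedge y']$, an interval of rank $i-r$. Its coefficient in $F^{(d-t)}E^{(c-t)}y$ counts the elements of rank $d-r-t$ in $[y\vee y',h]$, an interval of rank $j-r-c+d$. Since $q=1$ in $\kk$, relation \eqref{sq1} becomes
$$\binom{i-r}{d-r}=\sum_{t=0}^{\min(c,d)}\binom{i-j+c-d}{t}\binom{j-r-c+d}{d-r-t}.$$
As $d-r\le\min(c,d)$, this is Vandermonde's identity. Reversing the order on $[\ell,h]$ exchanges $E$ with $F$ and $i$ with $j$, and gives \eqref{sq2}.

\medskip
\textbf{General weights}. Extend $\mu$ to a cocycle $\psi$ on $\tG$, and let $J$ multiply $u_1\otimes\dots\otimes u_r$ by $\prod_{i=2}^r\psi(u_1\cdots u_{i-1},u_i)$. By the cocycle identity, replacing adjacent entries $u,v$ by $uv$ divides this scalar by $\psi(u,v)$. So a merge or split for $\mu$, in any tensor position, equals $J^{-1}XJ$, where $X$ is the corresponding map for the weight $1$. Hence \eqref{assoc}--\eqref{sq2} hold for $\mu$.

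Finally, for $u\in\Pi_a$ we have
$$E^{(n-a)}(u\otimes z)=\theta_\mu(u)\,z\otimes u,\qquad F^{(n-a)}(z\otimes u)=\theta_\mu(u)^{-1}\,u\otimes z.$$
So \eqref{zigzag} is equivalent to the stated condition on $\theta_\mu$.
\end{proof}

We next show that there are no other solutions.

\begin{lem}\label{rigidity}
Let $\Phi:\Web(\SL_n^\pm)\to\Vect(\Gamma)$ be a monoidal functor with $\Phi(a)\cong V_a$ for all $a$. Then $q=1$ in $\kk$, and $\Phi\cong\Phi_\mu$ for some weight $\mu$.
\end{lem}

\begin{proof}
Identify $\Phi(a)$ with $V_a$, using $\Phi(\iota)$ when $a=n$. Merges and splits preserve the grading, so their matrix coefficients are given by left-invariant $\kk$-valued functions $\mu(x,y,w)$ and $\nu(x,y,w)$ on triangles. Put $\kappa=\mu\nu$, and extend it by zero to paths $(x,y,w)$ which are not triangles. By \eqref{assoc}, each $\xi\in\{\mu,\nu,\kappa\}$ satisfies
\begin{equation}\label{tetra}
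\xi(x,v,y)\,\xi(x,y,w)=\xi(v,y,w)\,\xi(x,v,w)\qquad\text{for } v\to y\to w\text{ in }S^+(x).
\end{equation}
It suffices to show that $q=1$ in $\kk$ and that $\kappa=1$ on all triangles.

On $a\otimes1$ we have $EF=FE+(a-1)$, where $FE=\spl_{a,1}\mg_{a,1}$. The diagonal coefficient at a path $(x,y,w)$ of type $(a,1)$ reads
\begin{equation}\label{diag}
\sum_{v}\kappa(x,v,y)\,\kappa(v,y,w)=\kappa(x,y,w)+a-1,
\end{equation}
where $v$ runs over the elements of $I(x,w)$ with $v\to y$ of degree $1$.

\medskip
\textbf{Step 1}: triangles of type $(1,1)$. Fix a step $v\to y$ of degree $1$. The interval $G=[y,vz]$ of $S^+(y)$ has rank $n-1\ge2$. By \eqref{basic}, triangles $(v,y,w)$ of type $(1,1)$ correspond to points $w$ of $G$, and triangles $(x,v,y)$ of type $(1,1)$ correspond to hyperplanes $xz$ of $G$. The point lies on the hyperplane exactly when $x\to w$.

If $x\not\to w$, then $x\notin I(x,w)$, so $v$ is the least element of the block of $y$. Then \eqref{diag} with $a=2$ has just one term on the left, and it says that $\kappa(x,v,y)\kappa(v,y,w)=1$. Every hyperplane of $G$ misses some point. Any two points are missed by a common hyperplane, because lines have at least three points. Hence there is $\lambda(v,y)\in\kk^\times$ with
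\begin{equation}\label{lambda}
\kappa(v,y,w)=\lambda(v,y),\qquad\kappa(x,v,y)=\lambda(v,y)^{-1}
\end{equation}
for \textit{all} triangles $(v,y,w)$ and $(x,v,y)$ of type $(1,1)$.

\medskip
\textbf{Step 2}: $q=1$. Keep $v\to y$, write $\lambda=\lambda(v,y)$, and now choose $x,w$ as above with $x\to w$. By \eqref{lambda}, each of the $q+1$ terms on the left of \eqref{diag} equals $1$. So $\kappa(x,y,w)=q$. In the same way, the diagonal coefficient of $FE=EF+1$ on $1\otimes2$ gives $\kappa(x,v,w)=q$. Now \eqref{tetra} yields
\begin{equation}\label{first}
\lambda^{-1}q=\lambda q.
\end{equation}
For each $y'$ strictly between $v$ and $w$, \eqref{lambda} gives $\kappa(x,v,y')=\lambda(x,v)=\kappa(x,v,y)$. Thus
\begin{equation}\label{others}
\kappa(x,v,y')=\lambda^{-1},\qquad\kappa(v,y',w)=\lambda.
\end{equation}
Take such a $y'\ne y$, so that $y\wedge y'=v$. The coefficient of $(x,y',w)$ when $EF=FE+1$ is applied to $(x,y,w)$ gives
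$$\nu(x,v,y)\,\mu(v,y,w)\,\nu(v,y',w)\,\mu(x,v,y')=\mu(x,y,w)\,\nu(x,y',w).$$
Multiply by $\mu(x,v,y)\nu(x,v,y')$ and apply \eqref{tetra} twice on the right. After cancelling the nonzero factor $\mu(v,y,w)\nu(v,y',w)$ we get $\kappa(x,v,y)\kappa(x,v,y')=\kappa(x,v,w)$, that is, $\lambda^{-2}=q$. So $q\ne0$ in $\kk$. Then \eqref{first} gives $\lambda^2=1$, and hence $q=1$.

\medskip
\textbf{Step 3}: $\kappa=1$. By \eqref{others}, the bigon relation at $(v,w)$ says $(q+1)\lambda=2$. Therefore $(\lambda-1)^2=2-2\lambda=0$, so $\lambda=1$. Thus $\kappa=1$ in type $(1,1)$. If $\kappa=1$ in type $(a-1,1)$, then for a triangle of type $(a,1)$ the left side of \eqref{diag} is $[a]=a$, so $\kappa=1$ in type $(a,1)$. Finally, let $(x,v,w)$ have type $(a,b+1)$ with $b\geq1$, and choose $y$ between $v$ and $w$ with $y\to w$ of degree $1$. The other three triangles in \eqref{tetra} have types $(a,b)$, $(a+b,1)$ and $(b,1)$. Induction on $b$ finishes the proof.
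\end{proof}

For tensor functors, the image of $V$ determines the images of the other exterior powers.

\begin{lem}\label{objects}
Let $\kk$ be algebraically closed and let $\Phi:\Rep(\SL_n)\to\Vect(\Gamma)$ be a tensor functor with $\Phi(V)\cong V_1$. Then $\Phi(\bigwedge^aV)\cong V_a$ for all $a$.
\end{lem}

\begin{proof}
By exactness, $\Phi(\bigwedge^aV)$ embeds in $V_1^{\otimes a}$, and its dual $\Phi(\bigwedge^{n-a}V)$ embeds in $V_1^{\otimes(n-a)}$. By Lemma \ref{global}(1), $\Phi(\bigwedge^aV)$ is supported on $\Pi_a$. For a step $x\to y$ of degree $a$, let $N(x,y)$ be its component at $x^{-1}y$. This space is one dimensional if $a=1$ and, by duality, if $a=n-1$.

Let $(x,v,y)$ be a triangle of type $(1,a-1)$, with $2\le a\le n-1$. Choose a point $w$ of $[y,vz]$ which is not below $xz$. Then $v\to w$ and $x\not\to w$, so $v$ is the least element of the block of $y$ in $I(x,w)$. On $a\otimes1$, relation \eqref{sq1} gives
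$$E^{(a-1)}F^{(a-1)}=1+(a-1)FE.$$
Since $x\not\to w$, the merge $E$ kills $N(x,y)\otimes N(y,w)$. So $F^{(a-1)}$ is injective on this space. Now $F^{(a-1)}$ first splits into the sum of the spaces $N(x,v')\otimes N(v',y)\otimes N(y,w)$, over triangles $(x,v',y)$ of type $(1,a-1)$. The subsequent merge kills each summand with $v'\not\to w$, which leaves only $v'=v$. Hence $\dim N(x,y)\le\dim N(v,y)$.

Thus $\dim N(x,y)$ is monotone as $x$ runs through the proper elements of a maximal chain in $S^-(y)$. It equals $1$ at both ends, so it is always $1$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $\cT$ be a triangle presentation of type $\tA_{n-1}$, $n\ge3$, and order $q$, with group $\Gamma$. Let $\kk$ be any field.
\begin{enumerate}
\item There is a monoidal functor $\Web(\SL_n^-)\to\Vect(\Gamma)$ with $a\mapsto V_a$ if and only if $q=1$ in $\kk$. There is one on $\Web(\SL_n^+)$ if and only if, in addition, $\omega$ is a coboundary.
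\item Let $\kk$ be algebraically closed. There is a tensor functor $\Rep(\SL_n)\to\Vect(\Gamma)$ with $V\mapsto V_1$ if and only if $q=1$ in $\kk$ and $\omega$ is a coboundary. Each such functor extends some $\Phi_\mu$, up to isomorphism, and their monoidal isomorphism classes then form a torsor over $H^2(\Gamma,\kk^\times)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemmas \ref{relations} and \ref{rigidity}, a functor as in (1) exists exactly when $q=1$ in $\kk$ and some weight has $\theta_\mu(u)=\epsilon_\pm^{\dim u}$. For $\SL_n^-$ take $\mu=1$. For $\SL_n^+$ apply Lemma \ref{weights}(2).

For (2), Theorem \ref{known}(1) and Lemma \ref{objects} show that a tensor functor with $V\mapsto V_1$ restricts to a functor on $\Web(\SL_n^+)$ as in (1). So the two conditions are necessary. Suppose they hold, so that $\kk$ has positive characteristic. Each $\Phi_\mu$ on $\Web(\SL_n^+)$ extends to $\Tilt(\SL_n)$, where it is faithful by Lemma \ref{faithful}. By Theorem \ref{known}(2) and Lemma \ref{rigidity}, the isomorphism classes of tensor functors with $V\mapsto V_1$ are in bijection with those of the functors $\Phi_\mu$.

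An isomorphism $\Phi_\mu\cong\Phi_{\mu'}$ is a family of graded automorphisms of the $V_a$ which intertwines the generators. Since $V_a$ is multiplicity free, these have the form $u\mapsto\beta(u)u$. They intertwine merges and splits exactly when $\beta$ is an equivalence of weights, and they are compatible with $\iota$ exactly when $\beta(z)=1$. The last condition can always be arranged, by multiplying $\beta(u)$ by $\alpha^{\dim u}$ with $\alpha^n=\beta(z)^{-1}$. Lemma \ref{weights}(2) completes the proof.
\end{proof}

If $n$ is odd or $p=2$, then $\omega=1$. In these cases every triangle presentation with $q\equiv1$ mod $p$ gives a fiber functor on $\Rep(\SL_n)$.

\begin{rem}
Lemma \ref{blocks} and the case $\mu=1$ of Lemma \ref{relations} do not use the group structure. They hold for any locally finite thick $\tA_{n-1}$ building, with $\tG$ replaced by the set of pairs consisting of a vertex and an integer lift of its type. So the bound $p\ge n-1$ can also be dropped from McGovern's functor to the graph planar algebra of the building \cite{McG}.

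Steps 1 and 2 of Lemma \ref{rigidity} use only \eqref{assoc} and the square switch relations with $c=d=1$ on $2\otimes1$ and $1\otimes2$. These relations have the same form for the quantum webs of \cite{CKM}. Hence the condition $q=1$ in $\kk$ cannot be avoided by introducing a quantum parameter.
\end{rem}

\subsection{Even $n$}

We now decide for which orders the obstruction $\omega$ can vanish.

\begin{prop}\label{eveneven}
If $n$ and $q$ are even and $\mathrm{char}(\kk)\ne2$, then $\omega$ is not a coboundary for any triangle presentation of type $\tA_{n-1}$ and order $q$.
\end{prop}

\begin{proof}
Write $n=mr$, with $m$ odd and $r$ a power of $2$. Let $X$ be the set of tuples $(u_1,\dots,u_r)\in\Pi_m^r$ with $u_1\cdots u_r=z$. By Lemma \ref{global}(1) and \eqref{basic}, taking partial products identifies $X$ with the set of flags of subspaces of dimensions $m,2m,\dots,n$. So $|X|=\prod_{j=1}^r\qbin{jm}{m}\equiv1$ mod $q$, and $|X|$ is odd.

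Since $z$ is central, the $2$-group $\ZZ/r\ZZ$ acts on $X$ by cyclic rotation. It must have a fixed point, so $u^r=z$ for some $u\in\Pi_m$. In any central extension of $\tG$, a lift of $u$ then commutes with a lift of $z$. By \eqref{comm}, every weight has $\theta_\mu(u)=1$, whereas $\epsilon_+^m=-1$. Now apply Lemma \ref{weights}(2).
\end{proof}

For odd $q$ we construct a weight on the presentation of Example \ref{CSex}. Choose an ordered $\FF_q$-basis $\mathbf b_U$ of each subspace $U\subseteq L$. If $UY=W$ with $U,Y,W\in S$, then \eqref{compose} gives an exact sequence
$$0\longrightarrow U\longrightarrow W\xrightarrow{\ f_U\ }Y\longrightarrow0.$$
So $\mathbf b_U$, followed by lifts of $\mathbf b_Y$, is a basis of $W$. Let $\delta(U,Y)\in\FF_q^\times$ be its determinant with respect to $\mathbf b_W$. This does not depend on the lifts.

\begin{prop}\label{determinant}
Let $q$ be odd, and let $\chi:\FF_q^\times\to\kk^\times$ be a homomorphism with $\chi(-1)=-1$. Then $\mu=\chi\circ\delta$ is a weight on the presentation of Example \ref{CSex}, and $\theta_\mu(U)=\epsilon_+^{\dim U}$ for all $U$.
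\end{prop}

\begin{proof}
Clearly $\delta$ is normalized. For a triple $U,Y,Z$ as in \eqref{cocycle}, form a basis of $UYZ$ from $\mathbf b_U$, lifts of $\mathbf b_Y$ under $f_U$, and lifts of $\mathbf b_Z$ under $f_Yf_U=f_{UY}$. Grouping the first two parts, its determinant is $\delta(U,Y)\delta(UY,Z)$. Grouping the last two, it is $\delta(Y,Z)\delta(U,YZ)$. So $\mu$ is a weight.

Let $\dim U=a$, $Y=\sigma U$ and $b=n-a$. It remains to prove that
\begin{equation}\label{sign}
\delta(U,Y)/\delta(Y,U)=(-1)^{a(n-1)}\quad\text{in }\FF_q.
\end{equation}
The Moore determinant $M(x_1,\dots,x_r)=\det\big(x_j^{q^{i-1}}\big)_{1\le i,j\le r}$ is $\FF_q$-multilinear and alternating, and it is nonzero on $\FF_q$-independent elements \cite[Section 1.3]{Goss}. Put $M_U=M(\mathbf b_U)\in L^\times$. The polynomial $M(\mathbf b_U,t)$ has degree $q^a$ and vanishes on $U$, so it is a scalar multiple of $f_U$. Its leading coefficient is $M_U$ and its linear coefficient is $(-1)^aM_U^q$. Since $q$ is odd, $[j]\equiv j$ mod $2$ for all $j$. So the leading coefficient $c_U$ of $f_U$ satisfies
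\begin{equation}\label{leading}
c_U=(-1)^aM_U^{1-q},\qquad c_U^{[n]}=(-1)^{an}M_U^{1-q^n}=(-1)^{an}.
\end{equation}

Consider the Moore matrix of the basis of $L$ formed by $\mathbf b_U$ and lifts of $\mathbf b_Y$. Its determinant is $\delta(U,Y)M_L$, and its rows list the values of $\phi^0,\dots,\phi^{n-1}$ on this basis. For $0\le i<b$, replace the row of $\phi^i$ by that of $\phi^if_U$. This is a unitriangular row operation, because $\phi^if_U-\phi^i$ is a combination of $\phi^{i+1},\dots,\phi^{i+a}$. The result has the block form $\left(\begin{smallmatrix}0&B\\C&*\end{smallmatrix}\right)$, where $B$ is the Moore matrix of $\mathbf b_Y$ and $\det C=M_U^{q^b}$. Hence
$$\delta(U,Y)\,M_L=(-1)^{ab}M_Y\,M_U^{q^b}.$$
Divide this by the same identity with $U$ and $Y$ exchanged, and use \eqref{leading} for both subspaces:
$$\frac{\delta(U,Y)}{\delta(Y,U)}=M_U^{q^b-1}M_Y^{1-q^a}=\big((-1)^ac_U\big)^{-[b]}\big((-1)^bc_Y\big)^{[a]}=c_U^{-[b]}c_Y^{[a]}.$$
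Comparing leading coefficients in $f_Yf_U=1-\phi^n$ gives $c_Y=-c_U^{-q^b}$. Since $[b]+q^b[a]=[n]$, the ratio equals $(-1)^ac_U^{-[n]}=(-1)^{a+an}$. This proves \eqref{sign}.
\end{proof}

\begin{thm}\label{range}
Let $\kk$ be algebraically closed of characteristic $p>0$, let $n\ge3$, and let $q$ be a prime power. The following are equivalent.
\begin{enumerate}
\item For some triangle presentation of type $\tA_{n-1}$ and order $q$, there is a tensor functor $\Rep(\SL_n)\to\Vect(\Gamma)$ with $V\mapsto V_1$.
\item $q\equiv1$ mod $p$, and $n,q$ are not both even.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). By Theorem \ref{main}, $q\equiv1$ mod $p$ and $\omega$ is a coboundary. If $q$ is even then $p$ is odd, so $n$ is odd by Proposition \ref{eveneven}.

Assume (2), and take the presentation of Example \ref{CSex}. If $n$ is odd or $p=2$, then $\omega=1$. Otherwise $p$ and $q$ are odd. Let $2^s$ be the largest power of $2$ dividing $q-1$, and let $\chi$ send a generator of $\FF_q^\times$ to a primitive $2^s$th root of unity in $\kk$. Then $\chi(-1)=-1$, so $\omega$ is a coboundary by Proposition \ref{determinant} and Lemma \ref{weights}. In all cases Theorem \ref{main} gives (1).
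\end{proof}

\begin{cor}
Let $\kk$ be algebraically closed of characteristic $p>0$ and let $n\ge3$. For each of the infinitely many odd prime powers $q\equiv1$ mod $p$, there is an exact faithful fiber functor on $\Rep(\SL_n)$ which sends $\bigwedge^aV$ to a space of dimension $\qbin na$ for all $a$. \qed
\end{cor}

When $q\equiv3$ mod $4$ we may take $\chi$ to be the quadratic character. All nonzero structure constants are then $\pm1$, and $\Phi_\mu$ is defined over $\FF_p$.

\begin{rem}
For even $n$ and odd $q$, the obstruction depends on the presentation. Example \ref{CSex} works equally well with the monic polynomials $\prod_{u\in U}(t-u)$ in place of $f_U$, and with $\phi^n-1$ in place of $f_L$. Suppose $n=2m$ with $m$ odd, and $q\equiv3$ mod $4$. Choose $c\in\FF_{q^2}$ with $c^2=-1$. Then $c^{q^m}=-c$, so $(\phi^m-c)^2=\phi^n-1$. The kernel $U$ of $\phi^m-c$ has odd dimension and satisfies $\sigma U=U$, so $\theta_\mu(U)=1$ for every weight. Thus over an algebraically closed field of odd characteristic, $\omega$ is not a coboundary for the monic presentation, although it is one for Example \ref{CSex}. This occurs, for instance, with $(n,q,p)=(6,7,3)$.
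\end{rem}

\subsection{Image of the crossing}

Let $\check R:V_a\otimes V_b\to V_b\otimes V_a$ be the image of the crossing under $\Phi_\mu$. For $a=b$ it is an involutive solution of the Yang--Baxter equation. Jones \cite[Section 4.1]{Jon} wrote it out for $n=3$, $a=b=1$ and $\mu=1$. Blocks give a closed formula in general.

\begin{prop}
Suppose $q=1$ in $\kk$, and let $\psi$ be a cocycle extending $\mu$. Let $(1,y,w)$ be a path of type $(a,b)$, and let $[\ell,h]$ be the block of $y$ in $I(1,w)$. Then
$$\check R(1,y,w)=(-1)^{\deg\ell}\sum_{y'}\frac{\psi(y,y^{-1}w)}{\psi(y',y'^{-1}w)}\,(1,y',w),$$
where $y'$ runs over the complements of $y$ in the lattice $[\ell,h]$.
\end{prop}

\begin{proof}
After conjugating by the operator $J$ from Lemma \ref{relations}, we may assume $\psi=1$. Let $y'\in[\ell,h]$ have degree $b$, and let $r$ be the rank of $[\ell,y\wedge y']$. The coefficient of $y'$ in $E^{(b-t)}F^{(a-t)}y$ is the number of elements of degree $t$ in this interval. By \eqref{cross}, the coefficient of $y'$ in $\check Ry$ is $(-1)^{\deg\ell}\sum_j(-1)^j\binom rj$. This equals $(-1)^{\deg\ell}$ if $y\wedge y'=\ell$, and is zero otherwise. Since $a+b=\deg\ell+\deg h$, the elements $y'$ of degree $b$ with $y\wedge y'=\ell$ are exactly the complements of $y$.
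\end{proof}

\end{document}
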